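\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\Ot}{\tilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newenvironment{reminder}[1]{\smallskip\noindent{\bf Reminder of #1 }\em}{\par\smallskip}

\title{From Minimum Weight Cycles to Triangles:\\ Two Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Roditty and Vassilevska Williams [FOCS'11] that the minimum weight cycle problem reduces to the minimum weight triangle problem on $\Theta(n)$ nodes with weights of the same magnitude. We give short deterministic proofs of both its parts.

For undirected graphs with weights in $\{1,\ldots,M\}$, the reduction consists of depth first search and a binary search. It takes $O(n^2\log nM)$ time, a logarithmic factor less than before, and the weights stay in $\{1,\ldots,M\}$. It uses no shortest paths algorithm and no hash family.

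For directed graphs with weights in $\{-M,\ldots,M\}$ and no negative cycles, we repeatedly square the weight matrix, rounding its entries up to a prescribed set of $O(M)$ values before each squaring. This takes $\Ot(Mn^\omega)$ time and replaces the Yuster--Zwick distance oracle together with its derandomization. The only outside result we use is the classical algorithm for distance products of matrices with small entries.
\end{abstract}

\section{Introduction}

We study the problem of computing the weighted girth $g$ of an $n$-node graph, that is, the least weight of a cycle. For unweighted graphs, Itai and Rodeh~\cite{IR} solved it in $\Ot(n^\omega)$ time, where $\omega$ is the matrix multiplication exponent, and they asked about the weighted case. Roditty and Vassilevska Williams~\cite{RW} answered their question by reducing the problem to finding a minimum weight \emph{triangle}, while increasing the number of nodes and the largest weight $M$ by only a constant factor. This gave $\Ot(Mn^\omega)$ time algorithms for undirected and for directed graphs. The purpose of this paper is to prove their two reductions by simpler means.

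\paragraph{Earlier proofs.}
Both reductions of~\cite{RW} start from a lemma on critical edges of minimum cycles. The undirected one then runs a modified Dijkstra algorithm, classifies the triangles that do not come from cycles, removes them by color-coding~\cite{AYZ}, and derandomizes with perfect hash families. The directed one relies on the internal invariant of the sampling algorithm of Yuster and Zwick~\cite{YZ}, and on the fact that this algorithm can be derandomized.

We know of two later simplifications. Agarwal and Ramachandran~\cite{AR} replace color-coding by reading the bits of the node labels. They reduce the undirected problem to polylogarithmically many instances of all pairs shortest paths, rather than to triangles. Cygan, Gabow and Sankowski~\cite{CGS} read the girth off the determinant of a polynomial matrix. Their argument for directed graphs is short, but it is randomized, and its running time rests on Storjohann's determinant algorithm~\cite{Sto}. Their method does not give the nearly quadratic reduction for undirected graphs.

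\paragraph{Our results: reductions and algorithms.}
A triangle with weights $O(M)$ cannot literally weigh as much as a cycle of weight $\Theta(nM)$. The equality of weights in the theorems of~\cite{RW} holds up to a known additive shift, which is applied in their weight reduction steps. We make the shift explicit and call it $\Delta$.

\smallskip\noindent\emph{Undirected graphs.}
The following is Theorem~1 of~\cite{RW}, whose bounds are $O(n^2\log n\log nM)$ for the time and $O(M)$ for the weights.

\begin{theorem}\label{thm:undir}
Let $G$ be an undirected $n$-node graph with weights in $\{1,\ldots,M\}$ and finite girth $g$. In $O(n^2\log nM)$ deterministic time one can compute a cycle $\hat C$, an integer $\Delta$, and $\lceil\log n\rceil$ undirected graphs on $3n$ nodes with weights in $\{1,\ldots,M\}$, such that either $w(\hat C)=g$ or the lightest triangle in these graphs has weight exactly $g-\Delta$.
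\end{theorem}

\noindent\emph{Directed graphs.}
The following is Theorem~2 of~\cite{RW}, with one graph in place of $O(\log n)$.

\begin{theorem}\label{thm:dir}
Let $G$ be a directed $n$-node graph with weights in $\{-M,\ldots,M\}$, no negative cycles, and finite girth $g$. In $\Ot(Mn^\omega)$ deterministic time one can compute an integer $\Delta$ and an undirected graph on $3n$ nodes with weights in $\{1,\ldots,2M+1\}$ whose lightest triangle has weight exactly $g-\Delta$.
\end{theorem}

Both algorithms also recognize acyclic inputs. The time allowed in Theorem~\ref{thm:dir} suffices to solve the triangle instance, so the substance of that theorem is the computation of $g$. Our proof computes $g$ first.

\begin{corollary}\label{cor:alg}
In both settings, a minimum weight cycle can be found deterministically in $\Ot(Mn^\omega)$ time.
\end{corollary}

\paragraph{Our results: equivalences.}
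Minimum triangle reduces to minimum cycle with constant factor losses~\cite{VW}. Theorem~\ref{thm:undir} gives the converse with no loss at all in the weights.

\begin{corollary}\label{cor:equiv}
If a minimum triangle in an undirected graph with weights in $\{1,\ldots,M\}$ can be found in $T(n,M)$ time, then a minimum cycle in such a graph can be found in $\lceil\log n\rceil\, T(3n,M)+O(n^2\log nM)$ time.
\end{corollary}

\section{Preliminaries}

Graphs have no loops or parallel edges, and their nodes are labeled $0,\ldots,n-1$. Paths and cycles are simple. An undirected cycle has at least three nodes, and a directed cycle has at least two. We write $w$ for weights and $d[u,v]$ for the distance from $u$ to $v$. Logarithms are binary, $\Ot$ hides factors polylogarithmic in $nM$, and operations on $O(\log nM)$-bit integers take constant time. The residue $h\bmod q$ lies in $\{0,\ldots,q-1\}$, also when $h$ is negative. Each triangle instance that we build is tripartite, and its parts $V^1,V^2,V^3$ are copies of the node set $V$. The copy of $v$ in $V^j$ is $v^j$.

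The distance product of two matrices is $(A\star B)[u,v]=\min_z (A[u,z]+B[z,v])$. We use one known result.

\begin{theorem}[Yuval~\cite{Yuv}; Alon, Galil and Margalit~\cite{AGM}]\label{thm:prod}
The distance product of two $n\times n$ matrices with entries in $\{-K,\ldots,K\}\cup\{\infty\}$ can be computed deterministically in $\Ot(Kn^\omega)$ time.
\end{theorem}

In particular, a minimum triangle in a graph with weights at most $K$ can be found within this time. If $A$ is the weight matrix with $\infty$ on the diagonal, minimize $A[v,u]+(A\star A)[u,v]$ and then scan for the third node.

\section{Our approach}

\paragraph{Undirected graphs.}
From~\cite{RW} we keep the outline: search for a radius $t$ at which cycles start to appear, and encode a cycle as two paths of weight about $t$ from a node $s$, joined by an edge. The idea of growing a tree until it closes a cycle goes back to~\cite{IR,LL}.

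We make two changes. First, we use only the \emph{uniqueness} of paths of weight at most $t$, and never their optimality. Uniqueness can be tested by depth first search, and by itself it provides the joining edge and the small weights. Second, we separate the two paths at their \emph{first} edges instead of their last ones. They are then disjoint, so every triangle is a cycle and there are no false triangles to analyze. We separate them by a bit of a node label. This is the bit-sampling of~\cite{AR}, who also apply it to the edges at one node in order to list cycles through that node.

\paragraph{Directed graphs.}
To decide whether $g\le t$, only distances close to $t$ matter. With positive weights these can be computed from distances close to $t/2$, and so on; Yuster~\cite{Yus} gave a deterministic $\Ot(Mn^\omega)$ algorithm for such threshold questions. With negative weights, the running weight along a path can rise and fall by $\Theta(nM)$ even if its total is small. This is the obstacle that sampling overcomes in~\cite{RW,YZ}.

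Instead of sampling nodes, we look at a path only when its running weight is close to a multiple of $q$, for $q=M,2M,4M,\ldots$. A piece between two such moments has weight close to a multiple of $q$, so a few intervals of values suffice at each scale. The moments appear only in the analysis, and the algorithm never has to find them. Watching a walk at multiples of $2^i$ is the idea behind the logarithmic reduction of Latouche and Ramaswami~\cite{LR} for Markov chains. Related doubling arguments are used for paths with weights $\pm1$ in~\cite{Bra,MP}. What we add is a min-plus version, based on rounding, whose cost is linear in $M$.

\section{Undirected graphs with weights in $\{1,\ldots,M\}$}\label{s-undirected}

Sort every adjacency list by weight, in $O(n^2\log n)$ total time. Call an integer $t\ge0$ \emph{safe} if any two nodes are joined by at most one path of weight at most $t$.

\paragraph{Trees or a cycle.}

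\begin{lemma}\label{lem:search}
Given $t\ge 0$, in $O(n^2)$ time one can either find a cycle of weight at most $2t$, or certify that $t$ is safe and construct, for every node $s$, a tree $T_s$ whose paths from the root $s$ are exactly the paths of $G$ from $s$ of weight at most $t$.
\end{lemma}

\begin{proof}
Grow $T_s$ by depth first search, where the depth of a node is the weight of its tree path. At a node $u$, scan the edges $(u,v)$ in sorted order, skipping the edge to the parent, as long as $\mathrm{depth}(u)+w(u,v)\le t$. If $v$ is new, make it a child of $u$ and recurse. If $v$ is already in the tree, then $(u,v)$ is a nontree edge, and it closes a cycle of weight at most $\mathrm{depth}(u)+w(u,v)+\mathrm{depth}(v)\le 2t$. Return this cycle and stop. All but $O(1)$ of the edges examined at each node add a new node, so the search from $s$ takes $O(n)$ time.

If no cycle is returned, induction on the number of edges shows that every path from $s$ of weight at most $t$ is a tree path. Different tree paths from $s$ end at different nodes. This holds for every $s$, so $t$ is safe.
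\end{proof}

For $t=0$ the procedure returns trees. If it returns trees for $t=nM$, then $G$ is acyclic, since the two arcs between two nodes of a cycle would contradict safety. Otherwise, binary search finds a value $t$ such that the procedure returns trees for $t$, and returns a cycle $\hat C$ for $t+1$. Fix this safe $t$ and its trees. Note that
\[ w(\hat C)\le 2t+2. \]

\paragraph{The triangle instances.}
For a node $v\ne s$ of $T_s$, let $p(s,v)$ be the weight of the tree path from $s$ to $v$, and let $f(s,v)$ be the node that follows $s$ on this path. For each of the $\lceil\log n\rceil$ bit positions $i$, the graph $G'_i$ has the following edges.
\begin{itemize}
\item For every edge $(u,v)$ of $G$, the edges $(u^2,v^3)$ and $(v^2,u^3)$, of weight $w(u,v)$.
\item For every $s$ and every $v\neq s$ in $T_s$ with $p(s,v)>t-M$, one edge of weight $p(s,v)-(t-M)$. This edge is $(s^1,v^2)$ if bit $i$ of $f(s,v)$ is $0$, and $(s^1,v^3)$ otherwise.
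\end{itemize}
All weights are in $\{1,\ldots,M\}$. Let $\Delta=2(t-M)$.

\begin{lemma}\label{lem:sound}
A triangle of weight $W$ in any $G'_i$ yields a cycle of weight $W+\Delta$ in $G$.
\end{lemma}

\begin{proof}
Let the triangle be $\{s^1,u^2,v^3\}$. Since $f(s,u)\ne f(s,v)$, the paths of $T_s$ to $u$ and to $v$ share only $s$. With the edge $(u,v)$ they form a cycle of weight $p(s,u)+p(s,v)+w(u,v)=W+\Delta$.
\end{proof}

\begin{lemma}\label{lem:complete}
For every cycle $C$ with $w(C)\le 2t+1$, some $G'_i$ has a triangle of weight $w(C)-\Delta$.
\end{lemma}

\begin{proof}
Fix a heaviest edge of $C$, and let $s$ be a node of $C$ that is not on this edge. Each of the two edges of $C$ at $s$ weighs at most $\lfloor w(C)/2\rfloor\le t$. Write $C=(s,v_1,\ldots,v_k)$, where $k\ge2$. Let $\alpha_j$ be the weight of the arc $s,v_1,\ldots,v_j$, and let $\beta_j$ be the weight of the other arc $s,v_k,\ldots,v_j$.

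For every $j$, \emph{exactly one} of $\alpha_j,\beta_j$ is at most $t$: at least one because $\alpha_j+\beta_j\le 2t+1$, and at most one because $t$ is safe. Since $\alpha_1\le t$ and $\beta_k\le t$, there is a $j<k$ with
\[ \alpha_j\le t<\alpha_{j+1} \qquad\text{and}\qquad \beta_{j+1}\le t<\beta_j. \]
Both $\alpha_{j+1}-\alpha_j$ and $\beta_j-\beta_{j+1}$ equal $w(v_j,v_{j+1})\le M$, so $\alpha_j$ and $\beta_{j+1}$ lie in $(t-M,t]$. The two arcs with these weights are thus paths of $T_s$, and $f(s,v_j)=v_1\ne v_k=f(s,v_{j+1})$. Let $i$ be a bit in which $v_1$ and $v_k$ differ. In $G'_i$, the node $s^1$ is adjacent to a copy of $v_j$ and a copy of $v_{j+1}$, one in $V^2$ and one in $V^3$. These three nodes form a triangle of weight $\alpha_j+\beta_{j+1}+w(v_j,v_{j+1})-\Delta=w(C)-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undir}]
If $w(\hat C)\ne g$, then $g\le 2t+1$. By Lemma~\ref{lem:complete} some triangle has weight $g-\Delta$, and by Lemma~\ref{lem:sound} no triangle is lighter. The binary search applies Lemma~\ref{lem:search} $O(\log nM)$ times, and each $G'_i$ is built in $O(n^2)$ time.
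\end{proof}

To find a minimum cycle, convert a lightest triangle, if there is one, into a cycle by Lemma~\ref{lem:sound}. Return the lighter of this cycle and $\hat C$. This proves Corollary~\ref{cor:equiv} and the undirected case of Corollary~\ref{cor:alg}.

\section{Directed graphs with weights in $\{-M,\ldots,M\}$}\label{s-directed}

Throughout this section $G$ has no negative cycles.

\paragraph{Computing distances near a threshold.}
Let $t$ be an integer with $0\le t\le nM$, and let $\ell=\lceil\log n\rceil$. For $q\ge M$ define
\[ S_q=\{\,y\in\mathbb{Z} : |y|\le 3q,\text{ and } |y-c|\le 2M \text{ for some $c$ congruent to $0$ or to $t$ modulo } q\,\}. \]
To \emph{round up to $S_q$} is to replace a value by the least element of $S_q\cup\{\infty\}$ that is at least as large. We call the iteration of the outer loop of Algorithm~\ref{alg} with value $q$ \emph{phase $q$}.

\begin{algorithm}[ht]
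\caption{Round-And-Square($G,t$)}\label{alg}
$D\gets$ the weight matrix of $G$, with $0$ on the diagonal and $\infty$ for the other nonedges\;
\For{$q=M,2M,4M,\ldots,2^{\ell}M$}{
  \For{$r=1,\ldots,\ell+2$}{
    round every entry of $D$ up to $S_q$\;
    $D\gets D\star D$\;
  }
}
\Return $D$\;
\end{algorithm}

\begin{lemma}\label{lem:window}
Algorithm~\ref{alg} runs in $\Ot(Mn^\omega)$ time, and for all nodes $u,v$ its output satisfies:
\begin{enumerate}
\item[(a)] $D[u,v]\ge d[u,v]$;
\item[(b)] $D[u,v]\le x$ for every integer $x\ge d[u,v]$ with $|x-t|\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $O(1)$ centers $c$ contribute to $S_q$, since they lie in $[-5q,5q]$ and in two residue classes modulo $q$. After rounding, let $D_c$ be obtained from $D$ by subtracting $c$ from all entries and replacing those outside $[-2M,2M]$ by $\infty$. Then $D\star D$ is the entrywise minimum of the $O(1)$ matrices $(D_c\star D_{c'})+c+c'$. Theorem~\ref{thm:prod} applies to each of these products, and there are $O(\log^2 n)$ squarings. This gives the running time.

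Property (a) holds initially. It is preserved by rounding up and, by the triangle inequality, by squaring.

For (b), take a shortest path from $u$ to $v$, and let the \emph{height} of each of its nodes be the weight of the prefix that ends there. Append copies of $v$, raising the height by at most $M$ each time, until the height is exactly $x$. All heights lie in $[-(n-1)M,(n+1)M]$, so $2n$ copies suffice. We obtain nodes $u=v_0,\ldots,v_k=v$ and heights $0=h_0,\ldots,h_k=x$, with $k<3n$ and $|h_{j+1}-h_j|\le M$.

Say that a pair of indices $a\le b$ is \emph{covered} if currently $D[v_a,v_b]\le h_b-h_a$. Initially, all pairs with $b\le a+1$ are covered. Call an index $j$ a \emph{$q$-mark} if $h_j\bmod q<M$ or $j=k$. Call a pair of $q$-marks $a\le b$ \emph{$q$-narrow} if any two of $h_a,h_{a+1},\ldots,h_b$ differ by at most $3q$.

\begin{claim}\label{claim}
At the end of phase $q$, every $q$-narrow pair is covered.
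\end{claim}

The claim gives (b). Indeed, in the last phase $q\ge nM$, so the pair $(0,k)$ is $q$-narrow, and hence $D[u,v]\le x$. We prove the claim by induction on the phase, in two steps.

\smallskip
\emph{When phase $q$ starts, every pair of $q$-marks $a\le b$ with no $q$-mark strictly between them is covered.}
For $q=M$ every index is a mark, so $b\le a+1$ and we are done. Let $q\ge 2M$. Each height $h_j$ with $a<j<b$ lies in a block of the form $[mq+M,\,mq+q-1]$. Different blocks are more than $M$ apart, so all these heights lie in the same block. The heights $h_a$ and $h_b$ are within $M$ of this block (or of each other, if $b\le a+1$). Thus any two of $h_a,\ldots,h_b$ differ by at most $q+M\le 3q/2$. Every $q$-mark is a $(q/2)$-mark, so $(a,b)$ is $(q/2)$-narrow, and the previous phase covered it.

\smallskip
\emph{After $r$ squarings of phase $q$, every $q$-narrow pair $(a,b)$ with at most $2^r$ $q$-marks in $(a,b]$ is covered.}
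The case $r=0$ is the first step. For the induction, observe that every $q$-narrow pair $(a,b)$ has $h_b-h_a\in S_q$. This is clear if $a=b$. If $a<b$, then $h_a$ is within $M$ of a multiple of $q$, while $h_b$ is within $M$ of a multiple of $q$ or of $t$; also $|h_b-h_a|\le3q$. Consequently, rounding up to $S_q$ keeps covered $q$-narrow pairs covered. Now a $q$-narrow pair $(a,b)$ with at most $2^{r+1}$ marks in $(a,b]$ splits at some mark $e$ into $q$-narrow pairs $(a,e)$ and $(e,b)$ with at most $2^r$ marks each. Both are covered after $r$ squarings and remain so after rounding. The next squaring gives
\[ D[v_a,v_b]\le (h_e-h_a)+(h_b-h_e)=h_b-h_a. \]

Since $k<2^{\ell+2}$, the second step with $r=\ell+2$ proves the claim.
\end{proof}

\paragraph{The girth and the triangle instance.}

\begin{reminder}{Theorem~\ref{thm:dir}}
In $\Ot(Mn^\omega)$ deterministic time one can compute an integer $\Delta$ and an undirected graph on $3n$ nodes with weights in $\{1,\ldots,2M+1\}$ whose lightest triangle has weight exactly $g-\Delta$.
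\end{reminder}

\begin{proof}
The girth is the minimum of $d[u,v]+w(v,u)$ over all edges $(v,u)$. Apply Lemma~\ref{lem:window}(a), and Lemma~\ref{lem:window}(b) with $x=t-w(v,u)$. We get that
\[ g\le t \quad\Longleftrightarrow\quad D[u,v]+w(v,u)\le t \ \text{ for some edge } (v,u). \]
A binary search over $0\le t\le nM$ therefore finds $g$, or shows that $G$ is acyclic.

Let $D$ be the output for $t=g$, and let $\Delta=g-2M-3$. Create the following edges:
\begin{itemize}
\item $(u^1,u^2)$ of weight $1$, for every node $u$;
\item $(u^2,v^3)$ of weight $D[u,v]-g+M+1$, whenever $|D[u,v]-g|\le M$;
\item $(v^3,u^1)$ of weight $w(v,u)+M+1$, for every edge $(v,u)$ of $G$.
\end{itemize}
Every triangle has the form $\{u^1,u^2,v^3\}$ and has weight $D[u,v]+w(v,u)-\Delta\ge g-\Delta$. If $(v,u)$ lies on a minimum cycle, then $D[u,v]=d[u,v]=g-w(v,u)$ by Lemma~\ref{lem:window}. The triangle $\{u^1,u^2,v^3\}$ is then present, and its weight is $g-\Delta$.
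\end{proof}

\paragraph{Recovering the cycle.}
It remains to prove the directed case of Corollary~\ref{cor:alg}. Store the initial matrix $D^{(0)}$ and the matrix $D^{(j)}$ after each squaring in the run with $t=g$. Take an edge $(v,u)$ with $D[u,v]+w(v,u)=g$.

Rounding never decreases an entry. So for $j\ge1$ and any finite entry $D^{(j)}[y,y']$, a scan in $O(n)$ time finds a node $z$ with $D^{(j-1)}[y,z]+D^{(j-1)}[z,y']\le D^{(j)}[y,y']$. Expand $D[u,v]$ recursively in this way, from left to right, and discard diagonal entries, which are nonnegative by~(a). Together with $(v,u)$, the expansion is a closed walk of weight at most $g$. Stop generating this walk as soon as a node repeats. The cycle just closed has weight at most $g$, because the rest of the closed walk has nonnegative weight. At most $n$ edges are generated, each after $O(\log^2 n)$ scans, so this takes $O(n^2\log^2 n)$ time.

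\section{Discussion}

Lemma~\ref{lem:window} lists all pairs at distance at most $t$, for any $0\le t\le nM$. Hence it also gives the diameter of a directed graph with weights in $\{-M,\ldots,M\}$ and no negative cycles, deterministically and in $\Ot(Mn^\omega)$ time. This bound was known deterministically for positive weights~\cite{Yus}, and with randomization in general~\cite{CGS}.

We have not revisited the extensions in~\cite{RW} to mixed graphs, $k$-cycles and approximation. Two questions about the basic reductions also remain. Can the $\lceil\log n\rceil$ graphs of Theorem~\ref{thm:undir} be replaced deterministically by a single graph on $O(n)$ nodes? Can the directed reduction, which here uses polylogarithmically many distance products with entries $O(M)$, be carried out in nearly quadratic time?

\end{document}
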